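\documentclass[a4paper,12pt]{article}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{te}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{sle}{Corollary}
\theoremstyle{definition}
\newtheorem{za}{Remark}

\newcommand{\Int}{\operatorname{Int}}
\newcommand{\crit}{\operatorname{cr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\X}{\bar X_{\Sigma,n}}
\newcommand{\Mo}{\mathring M}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{\textup{(\theenumi)}}

\title{A short construction of cells in the compactified space
of branched coverings of the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zvonilov and Orevkov partitioned the compactified space $\X$ of
$n$-fold branched coverings $\Sigma\to S^2$ according to the type of a
graph on the covering surface, and stated that the partition is a
$CW$-complex. We construct the characteristic mappings by a
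connectedness argument, without transformations of graphs or induction
over faces. The statement needs one correction: a graph with
symmetries gives the quotient of a cell by a finite group, and this
need not be a cell. If the bivalent vertices of the graphs are
retained, the same mappings give a finite $CW$-complex for all
$\Sigma$ and $n$.
\end{abstract}

\section{Introduction}

Fix a closed oriented surface $\Sigma$ and a positive integer $n$.
In \cite{ZO1}, Zvonilov and Orevkov completed the space of $n$-fold
branched coverings $\Sigma\to S^2$, taken up to isomorphism, by
coverings defined on singular surfaces. They identified the resulting
space $\X$ with the compactification of the Hurwitz space due to Diaz
and Edidin \cite{DE} and to Natanzon and Turaev \cite{NT}.

In \cite{ZO2} they assigned a graph to each covering, by lifting a
prime meridian and all meridians through critical values. Let
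$E_\Gamma\subset\X$ consist of the classes with graph $\Gamma$. The
main theorem of \cite{ZO2} (Theorems 2, 3 and Corollaries 1, 3; we
refer to the arXiv version) says that the sets $E_\Gamma$ are the open
cells of a finite $CW$-complex. It also gives their dimensions,
characteristic mappings defined on convex polytopes, and closures.
The proof characterizes the graphs that occur and introduces three
kinds of elementary degenerations. It then extends a parametrization
of $E_\Gamma$ over the boundary of the polytope, one face at a time,
by determining which degeneration takes place there.

We show that there is no need to determine these degenerations. Near
a boundary point of the polytope, the critical values stay in a fixed
union of disks. Contract each component of the preimage of these disks
to a cone. The resulting covering is a locally constant function on a
convex set, so it is constant. This constant is the required boundary
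value. The argument is the same for all faces.

The theorem has to be corrected at one point. The coordinates on
$E_\Gamma$ used in \cite{ZO2} are well defined only if $\Gamma$ is
\emph{rigid}, that is, if its automorphisms fix all vertices not lying
over the poles. For the graph of $2z^2-z^4$ the set $E_\Gamma$ is a
closed half-plane (Subsection~\ref{example}), so the literal statement
is false. We prove all the above assertions about $E_\Gamma$ for every
rigid graph, and we prove them for every other graph with the open
polytope replaced by its quotient by the automorphisms
(Theorem~\ref{main} and Corollary~\ref{rigid}). We also prove, with no
restriction, that $\X$ is a finite $CW$-complex whose cells are the
sets of coverings with isomorphic graphs, provided that \emph{all}
preimages of critical values count as vertices (Theorem~\ref{cw}).
The applications given in \cite{ZO2} are not discussed here.

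Several ingredients come from earlier work. Contraction appears in
\cite[Proposition 2]{ZO1}. The construction of a covering from a graph
is that of \cite[Theorem 1]{ZO2}, which follows Degtyarev \cite{Deg}.
The idea of extending a mapping by local connectedness goes back to
Fox's theory of spreads \cite{F}. The polytopes are products of a
simplex with order polytopes, and we subdivide the latter as Stanley
does \cite{St}. Cells similar to those of Theorem~\ref{cw}, in
rectangular coordinates, occur in \cite{DE}. They were also
constructed by Bianchi \cite{B} for Hurwitz--Ran spaces, and by
Dougherty and McCammond \cite{DM} for spaces of polynomials, in the
latter case by lifting through the Lyashko--Looijenga map. Of all
these works, our proofs rely only on the definition of the topological
space $\X$.

Section~\ref{space} recalls this definition and restates it in terms
of contractions. In Section~\ref{graphs} we parametrize $E_\Gamma$ by
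an open polytope. Section~\ref{cells} contains the extension to the
closed polytope, the $CW$-structure, and the example.

\section{The space of coverings}\label{space}

\subsection{Singular surfaces and perturbations}

The definitions in this subsection are those of \cite{ZO1}. Surfaces
are compact and oriented, and they may be singular. An interior point
$v$ has a neighbourhood which is a wedge of $m_v$ disks, and it
carries an integer $\gamma_v\ge0$, its \emph{local genus}. It is
\emph{singular} if $\mu_v=2\gamma_v+m_v-1>0$; there are finitely many
such points. The \emph{smoothing} $\hat S$ of a surface $S$ is
obtained by replacing the wedge at each singular point by a connected
nonsingular surface of genus $\gamma_v$ with $m_v$ boundary circles.
By a \emph{component} we always mean a connected component in the
topological sense.

A \emph{covering} $f\colon S\to S^2$ is a mapping which becomes an
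orientation preserving branched covering when the disks of each wedge
are separated, and which has local degree at least $2$ at each
singular point. Points of local degree at least $2$ are
\emph{critical}, and $\crit f$ is the set of their images. We write
$f\cong g$ if $f=g\alpha$ for a homeomorphism $\alpha$ preserving the
local genus, and $[f]$ for the isomorphism class of $f$.

A \emph{domain} $V\subset S^2$ is a finite union of disjoint closed
disks $D_w$ with marked \emph{centres} $w\in\Int D_w$. It is a domain
\emph{for $f$} if all critical values of $f$ are centres. In this case
each critical point $v$ lies in its own component $U_v$ of
$f^{-1}(V)$, which is a wedge of disks. A \emph{perturbation of $f$ in
$V$} is obtained by replacing each $U_v\to D_{f(v)}$ by a connected
covering $Q_v\to D_{f(v)}$ that agrees with it on the boundary, has no
critical points there, and has $\hat Q_v$ of genus $\gamma_v$.
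In \cite{ZO1} the last condition is written as
$b_1(Q_v)+\sum_{p\in Q_v}\mu_p=\mu_v$. The two forms agree because
smoothing a point $p$ lowers the Euler characteristic by $\mu_p$.
Disks with noncritical centres play no part in a perturbation; we
allow them for convenience.

The points of $\X$ are the classes of $n$-fold coverings that have a
perturbation defined on $\Sigma$. Let $U_{f,V}$ be the set of classes
of perturbations of $f$ in $V$. These sets are open, and as $V$
shrinks to its centres they form a base of neighbourhoods of $[f]$
\cite[Proposition 5 and its proof]{ZO1}.

\begin{lem}[{cf.\ \cite[Proposition 4]{ZO1}}]\label{member}
The class of an $n$-fold covering $S\to S^2$ lies in $\X$ if and only
if $\hat S$ is homeomorphic to $\Sigma$.
\end{lem}

\begin{proof}
Perturbations do not change $\hat S$, so it suffices to show that
$Q_v$ can be chosen nonsingular. Let $\delta\ge2$ be the local degree
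at $v$. The monodromy of $\partial U_v$ has $m_v$ cycles, hence is a
product of $\delta-m_v$ transpositions. Append $m_v-1+\gamma_v$ pairs
of equal transpositions so as to generate a transitive group. The
corresponding covering of the disk is connected and has Euler
characteristic $2-2\gamma_v-m_v$.
\end{proof}

No operation below changes the smoothing, so none leads out of $\X$.

\subsection{Contractions}

Let $V$ be a domain and $g$ a covering with $\crit g\subset\Int V$.
Regard $D_w$ as the cone over $\partial D_w$ with apex $w$. Replace
each component $Q$ of $g^{-1}(D_w)$ by the cone over $\partial Q$,
map this cone to $D_w$ by the cone over $g|_{\partial Q}$, and take
the genus of $\hat Q$ as the local genus of its apex. The resulting
covering $g_V$ is the \emph{contraction} of $g$. Since $D_w$ is simply
connected, the apex is critical exactly when $Q$ contains a critical
point of $g$.

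\begin{lem}\label{contr}
Let $\crit g\subset\Int V$.
\begin{enumerate}
\item If $V$ is a domain for $f$, then $[g]\in U_{f,V}$ if and only if
$g_V\cong f$. In particular, $[g_V]$ is a locally constant function
of $[g]$.
\item If $W\subset\Int V$ is a domain and $\crit g\subset\Int W$, then
$(g_W)_V\cong g_V$.
\item If $\rho_t$ is an isotopy of $S^2$ with $\rho_0=\id$ and
$\rho_t(\crit g)\subset\Int V$ for all $t\in[0,1]$, then
$(\rho_1g)_V\cong g_V$.
\end{enumerate}
\end{lem}

\begin{proof}
The contraction is determined by three data: the covering over
$S^2\setminus\Int V$, the grouping of its boundary circles by the
components $Q$, and the genera of the surfaces $\hat Q$. Perturbations
and contractions inside $V$ preserve these data. This gives (ii). It
also gives (i), since $f_V\cong f$ and $g$ is a perturbation of $g_V$.

For (iii), extend the motion $\rho_t$ of the finite set $\crit g$ to
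an isotopy $\tau_t$ supported in $\Int V$, with $\tau_0=\id$. The
isotopy $\tau_t^{-1}\rho_t$ fixes $\crit g$, so it lifts through $g$.
Hence $\rho_1g\cong\tau_1g$, and $\tau_1g$ has the same three data as
$g$.
\end{proof}

By (i), if $f\not\cong g$ and $V$ is a domain for both, then $U_{f,V}$
and $U_{g,V}$ are disjoint. Thus $\X$ is Hausdorff, as was shown in
\cite[Theorem 1]{ZO1}.

\section{Graphs and polytopes}\label{graphs}

\subsection{The graph of a covering}

Let $\sigma(\lambda,\varphi)\in S^2$ be the point of longitude
$\lambda\in[0,2\pi]$ and latitude $\varphi\in[0,\pi]$. The poles have
latitudes $0$ and $\pi$, and the \emph{prime meridian} has longitude
$0$.

Let $f\colon S\to S^2$ be a covering with $[f]\in\X$. The preimages of
the two poles are called $\bullet$- and $\times$-vertices
respectively; these are the \emph{stationary} vertices. The critical
points not lying over the poles are the \emph{mobile} vertices. Let
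$k$ be their number, and let $x_1<\dots<x_a$ be the longitudes in
$(0,2\pi)$ of their images. Put $x_0=0$ and $x_{a+1}=2\pi$.

The \emph{graph} $\Gamma=\Gamma(f)$ is the preimage of the meridians
$x_0,\dots,x_a$, with the above vertices. (In \cite{ZO2} it is called
the $0$-in-graph.) Its edges are directed by increasing latitude.
Edges and mobile vertices over the meridian $x_i$ have \emph{colour}
$i$. An \emph{isomorphism} of graphs is a homeomorphism of their
surfaces which takes one graph to the other and preserves orientation,
local genera, types of vertices, directions and colours. Put
\[
E_\Gamma=\{[g]\in\X\mid \Gamma(g)\cong\Gamma\},\qquad d(\Gamma)=k+a.
\]
The automorphisms of $\Gamma$ induce a finite group $G=G_\Gamma$ of
permutations of the mobile vertices. The graph is \emph{rigid} if $G$
is trivial.

There are finitely many graphs up to isomorphism. Indeed, $f$ is a
contraction of a covering $\Sigma\to S^2$. So $k$ is bounded by the
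Riemann--Hurwitz formula, and the local genera are bounded by the
genus of $\Sigma$. Moreover, $a\le k$, and $S$ is glued from $n(a+1)$
polygons with at most $2k+2$ sides each.

A graph $\Delta$ is a \emph{degeneration} of $\Gamma$ if some covering
with graph $\Delta$ has perturbations with graph $\Gamma$ in
arbitrarily small domains. Smallness is tacit in \cite{ZO2}, where a
perturbation is said not to decrease the number of meridians. In a
large disk, one could move a critical value onto the meridian of
another.

\subsection{The polytope of a graph}

Introduce variables $x_1,\dots,x_a$ and a variable $x_v$ for each
mobile vertex $v$. Put $x_v=0$ for the $\bullet$-vertices and
$x_v=\pi$ for the $\times$-vertices. Define $M=M_\Gamma$ by
\begin{equation}\label{ineq}
x_i\le x_{i+1}\quad(0\le i\le a),\qquad
x_u\le x_v\quad\text{for every edge }u\to v.
\end{equation}
Every mobile vertex lies on a directed path from a $\bullet$-vertex to
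a $\times$-vertex, so $M$ is bounded. The longitudes and latitudes
given by $f$ satisfy \eqref{ineq} strictly. Hence $M$ is a convex
polytope of dimension $d(\Gamma)$, and its interior $\Mo$ is given by
the strict inequalities. The group $G$ acts on $M$ by permuting
coordinates.

For $x\in M$, put $w_v(x)=\sigma(x_i,x_v)$ if $v$ is mobile of colour
$i$, and let $w_v(x)$ be the corresponding pole if $v$ is stationary.
A covering $g\colon S\to S^2$ \emph{realizes} $x\in\Mo$ if
$\Gamma(g)=\Gamma$ and $g(v)=w_v(x)$ for all vertices $v$.

\begin{lem}\label{real}
Every $x\in\Mo$ is realized by a covering $f_x$, unique up to
isomorphism. The mapping $x\mapsto[f_x]$ induces a bijection
$\Mo/G\to E_\Gamma$.
\end{lem}

\begin{proof}
The $a+1$ meridians cut $S^2$ into lunes. Since $f$ is unbranched over
the open lunes, $\Gamma$ cuts $S$ into bigons, each side of which is a
directed path of one colour from a $\bullet$-vertex to a
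$\times$-vertex.

Given $x$, map each edge $u\to v$ of colour $i$ homeomorphically onto
the arc of the meridian $x_i$ from $w_u(x)$ to $w_v(x)$. The two sides
of a bigon then go homeomorphically onto the two sides of a lune.
Extend this to a homeomorphism of the bigon onto the lune. We obtain a
covering, whose local degrees are the same as those of $f$ because
they are determined by the valencies. It realizes $x$.

If $g$ and $h$ both realize $x$, then the homeomorphisms $h^{-1}g$ of
the bigons agree on the edges and fix the vertices. Hence $g\cong h$.

Any covering with graph isomorphic to $\Gamma$ can be transferred to
$S$, where it realizes a point of $\Mo$. If $\alpha$ is an
automorphism of $\Gamma$, then $f_y\alpha$ realizes the point $x$ with
$x_i=y_i$ and $x_v=y_{\alpha(v)}$. Conversely, any isomorphism between
$f_x$ and $f_y$ is an automorphism of $\Gamma$. So $f_x\cong f_y$ if
and only if $x\in Gy$.
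\end{proof}

\subsection{Moving the vertices}

Write $\bar E_\Delta$ for the closure of $E_\Delta$ in $\X$. The
second part of the next lemma is needed only to describe these
closures.

\begin{lem}\label{move}
\begin{enumerate}
\item The mapping $x\mapsto[f_x]$ is continuous on $\Mo$.
\item If $\bar E_\Delta$ meets $E_\Gamma$, then it contains
$E_\Gamma$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix $x\in\Mo$, put $f=f_x$, and let $V$ be a domain for $f$. Take
$y\in\Mo$ close to $x$. We pass from $x$ to $y$ by changing first the
latitudes and then the longitudes.

For a mobile vertex $v$ of colour $i$, choose a homeomorphism $h_v$ of
$S^2$ which is supported in $\Int D_{f(v)}$, slides points along their
meridians, and takes $\sigma(x_i,x_v)$ to $\sigma(x_i,y_v)$. For
stationary $v$ put $h_v=\id$. If $g$ is a perturbation of $f$ in $V$,
let $g'$ equal $h_vg$ on each $Q_v$ and $g$ elsewhere. This is again a
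perturbation of $f$ in $V$. Next, let $\rho_t$ preserve latitudes and
change longitudes piecewise linearly, taking $x_i$ to
$(1-t)x_i+ty_i$. Neither operation changes the graph:
\begin{equation}\label{same}
\Gamma(\rho_1g')=\Gamma(g')=\Gamma(g).
\end{equation}
In particular, taking $g=f$, we see that $\rho_1f'$ realizes $y$.

(i) For $y$ close enough to $x$, the set $\rho_t(\crit f')$ stays in
$\Int V$. By Lemma~\ref{contr}, $(f_y)_V\cong(f')_V\cong f$, that is,
$[f_y]\in U_{f,V}$.

(ii) The set of $x\in\Mo$ with $[f_x]\in\bar E_\Delta$ is closed by
(i). As $\Mo$ is connected, it suffices to show that it is open. Let
$x$ belong to it, let $y$ be as above, and let $W$ be any domain for
$f'$. Shrink $V$ to a domain $V_0$ such that, for each critical point
$v$, the homeomorphism $h_v$ takes the disk of $V_0$ centred at $f(v)$
into the disk of $W$ centred at $f'(v)$. There is a perturbation $g$
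of $f$ in $V_0$ with graph $\Delta$. Then $g'$ is a perturbation of
$f'$ in $W$. So $\rho_1g'$ is a perturbation of $\rho_1f'\cong f_y$ in
$\rho_1(W)$, and it has graph $\Delta$ by \eqref{same}. Since $W$ is
arbitrary, $[f_y]\in\bar E_\Delta$.
\end{proof}

\section{Cells}\label{cells}

\subsection{Extension to the closed polytope}

\begin{te}\label{main}
For every graph $\Gamma$, the mapping $x\mapsto[f_x]$ extends to a
continuous mapping $\chi=\chi_\Gamma\colon M\to\X$. Moreover,
\begin{enumerate}
\item $\chi(\partial M)$ lies in the union of the sets $E_\Delta$ with
$d(\Delta)<d(\Gamma)$;
\item $\chi$ induces a homeomorphism $\Mo/G\to E_\Gamma$;
\item $\chi(M)=\bar E_\Gamma$, and this is the union of the sets
$E_\Delta$ over all degenerations $\Delta$ of $\Gamma$, including
$\Gamma$ itself.
\end{enumerate}
\end{te}

\begin{proof}
Let $x\in M$. Choose a domain $V$ whose set of centres is
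$Z(x)=\{w_v(x)\}_v$; this set includes both poles. Choose a convex
open neighbourhood $N$ of $x$ in $M$ such that
$w_v(y)\in\Int D_{w_v(x)}$ for all vertices $v$ and all $y\in N$. By
Lemmas~\ref{move}(i) and~\ref{contr}(i), the class of $(f_y)_V$ is a
locally constant function of $y\in N\cap\Mo$. This set is nonempty and
convex, so the function is constant. Define
\begin{equation}\label{def}
\chi(x)=[(f_y)_V],\qquad y\in N\cap\Mo.
\end{equation}
If $W\subset\Int V$ has the same centres, then
$(f_y)_V\cong((f_y)_W)_V\cong(f_y)_W$ for $y$ near $x$. So $\chi(x)$
does not depend on the choices. For $x\in\Mo$ we may take $y=x$, which
gives $\chi(x)=[f_x]$.

To check continuity, let $z\in N$. Choose a domain $W\subset\Int V$
with centres $Z(z)$ and a point $y\in N\cap\Mo$ near $z$. Then
$\chi(z)=[(f_y)_W]$, and the contraction of this class in $V$ is
$[(f_y)_V]=\chi(x)$. By Lemma~\ref{contr}(i), $\chi(N)$ lies in the
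basic neighbourhood of $\chi(x)$ defined by $V$.

(i) Let $x\in\partial M$, let $y\in\Mo$ be close to $x$, and let
$\Delta$ be the graph of $(f_y)_V$. For a vertex $v$ of $\Gamma$, let
$\bar v$ be the apex that replaces the component of $f_y^{-1}(V)$
containing $v$. It lies over $w_v(x)$. Every mobile vertex of $\Delta$
is $\bar v$ for some mobile $v$. Hence neither $k$ nor $a$ increases
in passing from $\Gamma$ to $\Delta$.

One of the inequalities \eqref{ineq} is an equality at $x$. If
$x_i=x_{i+1}$, then $a$ decreases. If $x_u=x_v$ for an edge $u\to v$,
then $f_y$ maps this edge into one disk of $V$, so $\bar u=\bar v$.
Thus a mobile vertex merges with another vertex, mobile or stationary,
and $k$ decreases.

(ii) The mapping $\chi$ is closed, since $M$ is compact and $\X$ is
Hausdorff. By (i), $\Mo=\chi^{-1}(E_\Gamma)$, so the restriction
$\Mo\to E_\Gamma$ is closed too. Hence the continuous bijection of
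Lemma~\ref{real} is a homeomorphism.

(iii) The set $\chi(M)$ is closed and $E_\Gamma=\chi(\Mo)$ is dense in
it, so $\chi(M)=\bar E_\Gamma$. By definition, $\Delta$ is a
degeneration of $\Gamma$ exactly when $E_\Delta$ meets
$\bar E_\Gamma$. In that case $E_\Delta\subset\bar E_\Gamma$ by
Lemma~\ref{move}(ii).
\end{proof}

Recall that a finite partition of a Hausdorff space is a $CW$-complex
if each part has a \emph{characteristic mapping}: a continuous mapping
of a closed ball which takes the interior homeomorphically onto the
part, and the boundary into parts of lower dimension.

\begin{sle}\label{rigid}
\begin{enumerate}
\item The space $\X$ is compact.
\item If $\Gamma$ is rigid, then $\chi_\Gamma$ maps $\Mo$
homeomorphically onto $E_\Gamma$, so $E_\Gamma$ is an open cell of
dimension $k+a$. The images of the mobile vertices define a
topological embedding $L_\Gamma\colon E_\Gamma\to(S^2)^k$.
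\item If all graphs are rigid, as is the case for $n\le3$, then the
sets $E_\Gamma$ form a finite $CW$-complex with characteristic
mappings $\chi_\Gamma$.
\end{enumerate}
\end{sle}

\begin{proof}
There are finitely many graphs, and $x\mapsto(w_v(x))_v$, with $v$
running over the mobile vertices, embeds $\Mo$ in $(S^2)^k$. So only
the assertion about $n\le3$ is not immediate from Theorem~\ref{main}.
Averaging over $G$ gives a $G$-fixed point $x\in\Mo$. If $G$ is
nontrivial, then two critical points of $f_x$ have the same image,
which forces $n\ge4$.
\end{proof}

\subsection{The $CW$-structure in the general case}

The \emph{full graph} of a covering $f$ is $\Gamma(f)$ with all
preimages of critical values taken as vertices. The added vertices are
bivalent. Let $b$ be the number of critical values other than the
poles.

\begin{te}\label{cw}
For all $\Sigma$ and $n$, the sets of classes of coverings with
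isomorphic full graphs are the open cells of a finite $CW$-structure
on $\X$. A cell has dimension $a+b$, and its characteristic mapping is
the restriction of some $\chi_\Gamma$ to a product of simplices. The
closure of every cell, and every set $\bar E_\Gamma$, is a subcomplex.
\end{te}

\begin{proof}
Let $x\in\Mo$, and let $e$ be the set of classes whose full graph is
isomorphic to that of $f_x$. Let $C$ consist of all $y\in\Mo$ such
that $y_u-y_v$ has the same sign ($+$, $-$ or $0$) as $x_u-x_v$
whenever $u,v$ have the same colour. This is a product of open
simplices: one for the longitudes, and one for the distinct latitudes
of each colour. Its dimension is $a+b$.

Let $H$ be the group of orientation preserving homeomorphisms of $S^2$
which fix the poles, permute the meridians and preserve the prime one.
We claim that
\[
e=\chi(C)=\{[hf_x]\mid h\in H\}.
\]
The full graph determines the graph. It also determines the rank of
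$x_v$ among the distinct latitudes of its colour, this being the
number of edges in any directed path from a $\bullet$-vertex to $v$.
So $e\subset\chi(C)$. If $y\in C$, then some $h\in H$ takes every
$w_v(x)$ to $w_v(y)$, and $hf_x$ realizes $y$. Finally, composition
with $h\in H$ preserves the full graph. This proves the claim.

A point of $C$ is determined by the set of critical values of its
covering, so $\chi$ is injective on $C$. At a point
$y\in\bar C\setminus C$, either two consecutive longitudes coincide,
or two of the distinct latitudes of one colour coincide, or a latitude
becomes $0$ or $\pi$. By \eqref{def}, the critical values of $\chi(y)$
lie in $Z(y)$, so $a+b$ is smaller for $\chi(y)$ than it is on $e$. As
in Theorem~\ref{main}(ii), it follows that $C\to e$ is closed, hence a
homeomorphism. Thus $\chi|_{\bar C}$ is a characteristic mapping.
There are finitely many pairs $(\Gamma,C)$, so we have a finite
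$CW$-complex.

The group $H$ acts on $\X$ by homeomorphisms, since $h$ takes
$U_{f,V}$ to $U_{hf,h(V)}$, and the cells are its orbits. The sets $e$
and $E_\Gamma$ are invariant. Hence their closures are invariant, and
so they are unions of cells.
\end{proof}

\subsection{A graph which does not give a cell}\label{example}

Take $\Sigma=S^2=\mathbb C\cup\{\infty\}$ and $n=4$. Let the poles be
$0$ and $\infty$, and let the prime meridian be the positive real ray.
The polynomial $f(z)=2z^2-z^4$ has critical points $0,\infty,1,-1$,
with values $0,\infty,1,1$. Its graph $\Gamma$ therefore has $a=0$ and
two mobile vertices $\pm1$. They have the same image, so no edge joins
them, and $\Mo=(0,\pi)^2$. The automorphism $z\mapsto-z$ exchanges
them. By Theorem~\ref{main}(ii),
\[
E_\Gamma\cong\{(s,t)\mid 0<s\le t<\pi\}.
\]
This is a surface with nonempty boundary. It is not an open cell,
contrary to \cite[Corollary 1]{ZO2}. Theorem~\ref{cw} divides it into
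the two cells $s<t$ and $s=t$.

\begin{za}
One can see directly why the mapping $L_\Gamma$ of
\cite[Theorem 2]{ZO2} is not defined here. For small real
$\varepsilon$, the polynomial $2z^2+\varepsilon z^3-z^4$ has graph
$\Gamma$, and its critical points near $\pm1$ have values
$1\pm\varepsilon+O(\varepsilon^2)$. Changing the sign of $\varepsilon$
interchanges these two values, but it gives an isomorphic covering.
\end{za}

\end{document}
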